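\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{reduction}{Reduction Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Tilt}[1]{\mathcal{T}\!ilt(#1)}
\newcommand{\TILT}[1]{\overline{\mathcal{T}\!ilt(#1)}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Tilting modules and the Brauer construction]{Semisimplification of tilting modules for $GL_n$ via the Brauer construction}
\author{Claude}
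\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brundan, Entova-Aizenbud, Etingof and Ostrik on the semisimplification of the category of tilting modules for $GL_n$ in characteristic $p>0$. The equivalence is induced by the Brauer construction for a single permutation matrix, and we compute this functor on every indecomposable tilting module.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p>0$. For $n\geq 0$, write $G_n$ for $GL_n(\kk)$, $V_n$ for its natural module, and $\Tilt{G_n}$ for its category of finite-dimensional tilting modules. The indecomposable tilting modules $T_n(\lambda)$ and the Weyl modules $\Delta_n(\lambda)$ are indexed by the set $X_n^+$ of weakly decreasing $n$-tuples of integers. Killing the negligible morphisms produces the \emph{semisimplification} $\TILT{G_n}$, a semisimple symmetric tensor category in which $T_n(\lambda)$ survives exactly when $p\nmid\dim T_n(\lambda)$. For $n<p$ this is a Verlinde category, and by \cite{GK,GM} the surviving weights form the fundamental alcove
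\begin{equation}\label{alcove}
X_{n,p}^+:=\{\lambda\in X_n^+\mid \lambda_1-\lambda_n\leq p-n\},
\end{equation}
with $X_{0,p}^+=X_0^+=\{\varnothing\}$.

The general case was settled by Brundan, Entova-Aizenbud, Etingof and Ostrik \cite{BEEO}, following the treatment of $p=2$ in \cite[\S 8]{EO}. The purpose of this article is to give a much shorter proof of their theorem. To state it, take $n>0$ and expand it in base $p$:
\begin{equation}\label{padic}
n=n_0+n_1p+\cdots+n_rp^r,\qquad 0\leq n_i<p,\quad n_r\neq 0.
\end{equation}
Let $H:=G_{n_0}\times\cdots\times G_{n_r}$. A weight of $H$ is a tuple $\ul\lambda=(\lambda^{(0)},\dots,\lambda^{(r)})$ with $\lambda^{(i)}\in\Z^{n_i}$, and the dominant ones form the set $X_H^+:=X_{n_0}^+\times\cdots\times X_{n_r}^+$. Let $\jmath(\ul\lambda)\in\Z^n$ be the concatenation of one copy of $\lambda^{(0)}$, then $p$ copies of $\lambda^{(1)}$, and so on, ending with $p^r$ copies of $\lambda^{(r)}$. Sorting the entries of $\jmath(\ul\lambda)$ into weakly decreasing order defines a map $\imath:X_H^+\to X_n^+$. We extend (\ref{alcove}) to all $n$ by setting
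\begin{equation}
X_{n,p}^+:=\imath\big(X_{n_0,p}^+\times\cdots\times X_{n_r,p}^+\big).
\end{equation}

\begin{main}[\cite{BEEO}]
There is an equivalence of symmetric monoidal categories
$$
\Xi_n:\TILT{G_{n_0}}\boxtimes\cdots\boxtimes\TILT{G_{n_r}}\to\TILT{G_n}
$$
such that $\Xi_n\big(T_{n_0}(\lambda^{(0)})\boxtimes\cdots\boxtimes T_{n_r}(\lambda^{(r)})\big)\cong T_n(\imath(\ul\lambda))$ for all $\ul\lambda\in X_{n_0,p}^+\times\cdots\times X_{n_r,p}^+$. The modules $T_n(\lambda)$ for $\lambda\in X_{n,p}^+$ are a full set of pairwise non-isomorphic irreducible objects of $\TILT{G_n}$.
\end{main}

We deduce this from a stronger statement which holds before semisimplifying. Let $\sigma\in G_n$ be a permutation matrix with $n_i$ cycles of length $p^i$ for each $i$. For a $G_n$-module $M$ with $\sigma$-fixed subspace $M^\sigma$, put
\begin{equation}\label{F}
FM:=M^\sigma\big/\big(M^\sigma\cap(\sigma-1)M\big).
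\end{equation}
The centralizer of $\sigma$ contains a copy of $H$, and this acts on $FM$. We twist the action on the $i$th factor by the $i$th power of the inverse Frobenius; see (\ref{phi}). Write $T_H(\ul\lambda)$ for the indecomposable tilting $H$-module of highest weight $\ul\lambda$.

\begin{reduction}
The formula \eqref{F} defines a full and dense symmetric monoidal functor $F:\Tilt{G_n}\to\Tilt{H}$. The map $\imath$ is injective, and
$$
FT_n(\lambda)\cong
\begin{cases}
T_H(\ul\lambda)&\text{if $\lambda=\imath(\ul\lambda)$ for $\ul\lambda\in X_H^+$,}\\
0&\text{if $\lambda\notin\imath(X_H^+)$.}
\end{cases}
$$
\end{reduction}

\begin{example}
Take $p=3$ and $n=7$, so that $H=G_1\times G_2$ and $\sigma=(2\;4\;6)(3\;5\;7)$. The space $F(\ext{k}V_7)$ has a basis indexed by the $\sigma$-stable $k$-subsets of $\{1,\dots,7\}$. Thus $FV_7$ is spanned by the class of $v_1$, while $F(\ext{2}V_7)=0$. The classes of $v_2\wedge v_4\wedge v_6$ and $v_3\wedge v_5\wedge v_7$ form a basis of $F(\ext{3}V_7)\cong\kk\boxtimes V_2$. The theorem also gives $FT_7(2,2,2,0,0,0,0)\cong\kk\boxtimes T_2(2,0)$. This is three-dimensional, so it is negligible but non-zero.
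\end{example}

We also recover the dimension formula of \cite{BEEO}.

\begin{cor}
We have $p\mid\dim T_n(\lambda)$ unless $\lambda\in X_{n,p}^+$. For $\ul\lambda\in X_{n_0,p}^+\times\cdots\times X_{n_r,p}^+$,
$$
\dim T_n(\imath(\ul\lambda))\equiv\prod_{i=0}^r\dim\Delta_{n_i}(\lambda^{(i)})\pmod p.
$$
\end{cor}

\begin{proof}
Being symmetric monoidal, $F$ preserves dimensions modulo $p$. Now combine the Reduction Theorem with (\ref{outer}) and the classical case, recalled as (C) in $\S$\ref{background}.
\end{proof}

The proof in \cite{BEEO} constructs functors from a colored oriented Brauer category to both sides of the equivalence. It must then show that the functor to $\TILT{G_n}$ is full, which requires control of the homomorphisms between tensor products of exterior powers of $V_n$. This comes from Donkin's skew Howe duality \cite{D}, recast in terms of the Schur category and the webs of \cite{CKM}. Highest weights are matched afterwards by an induction using the modular Littlewood--Richardson coefficients of \cite{BK} and Steinberg's tensor product theorem. The analog for orthogonal groups in \cite{BT} also goes through webs and Howe duality.

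None of these tools is needed here, because our functor goes \emph{out of} $\Tilt{G_n}$. Its fullness is a question about homomorphisms of $H$-modules. These are spanned by permutations of tensor factors, which obviously lift to $G_n$. Highest weights can be read off directly, since $F$ is compatible with weight spaces. Besides generalities on tilting modules, we quote only Schur--Weyl duality and the classical description of the Verlinde categories. Both are applied only to the groups $G_m$ with $m<p$, and both are also used in \cite{BEEO}.

Several of our ingredients come from earlier work. On summands of permutation modules, (\ref{F}) is the Brauer construction for the group $\langle\sigma\rangle$, whose basic properties are well known \cite{Br}. Erdmann \cite{E} used the Brauer construction to relate Young modules for symmetric groups to $p$-adic expansions of partitions. The closest precedents for $F$ are the ``OTI functors'' of \cite{BFRSW,HKPSYZ}, which restrict to a small unipotent subgroup, semisimplify, and retain the action of the centralizer. In \cite{BFRSW} this is done for a regular unipotent subgroup when $p$ exceeds the Coxeter number. In \cite{HKPSYZ}, where quotients of the form (\ref{F}) appear, it is done for symmetric groups and polynomial functors. Frobenius twists arise from cyclic group actions in a similar way in \cite{TV,CF}. Lemma~\ref{digits} is a linear version of the familiar proof of Lucas' theorem by counting fixed subsets. From \cite{BEEO} we take the idea of using the modules $\ext{p^i}V_n$ as generators, and the step that removes duals in the proof of fullness; both are proved again below. What is new, as far as we know, is the application of the Brauer construction to this problem and the resulting Reduction Theorem.

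\vspace{2mm}
\noindent
\emph{Conventions.} Modules are finite-dimensional, and categories and functors are $\kk$-linear. Monoidal functors are strong, and \emph{dense} means essentially surjective. The symbol $\boxtimes$ denotes the Deligne tensor product of categories and the outer tensor product of modules. We regard a $G_{n_i}$-module as an $H$-module via the projection $H\to G_{n_i}$.

\section{Background about tilting modules and semisimplification}\label{background}

Let $G$ be a product of general linear groups. We order its weights by the dominance order $\unlhd$ in each factor. Here are the three classical results that we use.

\begin{enumerate}
\item[(A)] \emph{Tilting modules} (\cite{D}, \cite[II.E]{J}). The category $\Tilt{G}$ is closed under direct sums, summands, tensor products and duals. Its indecomposable objects are classified by their highest weights, and every dominant weight occurs. In the one of highest weight $\lambda$, the $\lambda$-weight space is a line and all weights are $\unlhd\lambda$. The exterior powers of $V_n$ are tilting $G_n$-modules.
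\item[(B)] \emph{Schur--Weyl duality} (\cite[\S 4]{DP}). For $m,d\geq 0$, the algebra $\End_{G_m}(V_m^{\otimes d})$ is spanned by the permutations of the tensor factors.
\item[(C)] \emph{The case $m<p$} (\cite{GK,GM}). For $m<p$ and $\lambda\in X_m^+$, we have $p\nmid\dim T_m(\lambda)$ if and only if $\lambda\in X_{m,p}^+$. In that case $T_m(\lambda)\cong\Delta_m(\lambda)$.
\end{enumerate}

For $G_{n_i}$-modules $M_i$ and $N_i$, we have
\begin{equation}\label{homs}
\Hom_H(M_0\boxtimes\cdots\boxtimes M_r,\,N_0\boxtimes\cdots\boxtimes N_r)=\bigotimes_{i=0}^r\Hom_{G_{n_i}}(M_i,N_i).
\end{equation}
Outer tensor products of tilting modules are tilting, and a tensor product of finite-dimensional local $\kk$-algebras is local. Hence
\begin{equation}\label{outer}
T_H(\ul\lambda)\cong T_{n_0}(\lambda^{(0)})\boxtimes\cdots\boxtimes T_{n_r}(\lambda^{(r)}).
\end{equation}

A morphism $f:M\to N$ in $\Tilt{G}$ is \emph{negligible} if $\Tr(g\circ f)=0$ for every morphism $g:N\to M$. These morphisms form a tensor ideal, and $\TILT{G}$ is the quotient by it; see \cite[\S 2]{EO}. An endomorphism of an indecomposable module $M$ is a scalar $c$ plus a nilpotent, so has trace $c\dim M$. It is nilpotent if it factors through an indecomposable module $N\not\cong M$. So for indecomposable $M$ and $N$, the space $\Hom_{\TILT{G}}(M,N)$ is one-dimensional if $M\cong N$ and $p\nmid\dim M$, and is zero otherwise. Thus $\TILT{G}$ is semisimple, and its irreducible objects correspond bijectively to the indecomposable tilting modules of dimension prime to $p$.

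The next two lemmas are standard.

\begin{lemma}\label{descent}
A full and dense symmetric monoidal functor $F:\Tilt{G_n}\to\Tilt{H}$ induces a symmetric monoidal equivalence $\overline F:\TILT{G_n}\to\TILT{H}$.
\end{lemma}

\begin{proof}
Symmetric monoidal functors preserve traces, so $\Tr(Fg\circ Ff)=\Tr(g\circ f)$ for $f:M\to N$ and $g:N\to M$. By fullness, $Fg$ runs over all morphisms $FN\to FM$. Hence $f$ is negligible if and only if $Ff$ is. So $\overline F$ is well defined and faithful, and it is full and dense because $F$ is.
\end{proof}

\begin{lemma}\label{product}
The outer tensor product induces a symmetric monoidal equivalence $\TILT{G_{n_0}}\boxtimes\cdots\boxtimes\TILT{G_{n_r}}\to\TILT{H}$.
\end{lemma}

\begin{proof}
The factors are semisimple. So their Deligne product is the additive envelope of the category whose objects are tuples $(M_0,\dots,M_r)$ and whose morphism spaces are the tensor products of those in the factors. Under (\ref{homs}), the trace pairing for $H$ is the tensor product of the trace pairings for the $G_{n_i}$. A tensor product of perfect pairings is perfect, so (\ref{homs}) remains true after passing to semisimplifications. This gives a fully faithful symmetric monoidal functor, which is dense by (\ref{outer}).
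\end{proof}

\section{Construction of the functor}

Label the standard basis of $V_n$ as $v_{i,a,s}$, where $0\leq i\leq r$, $1\leq a\leq n_i$ and $s\in\Z/p^i\Z$. We order it first by $i$, then by $s=0,\dots,p^i-1$, then by $a$, so that the $(i,a,s)$-entry of $\jmath(\ul\lambda)$ is $\lambda^{(i)}_a$. Define $\sigma\in G_n$, and $\phi(g)\in G_n$ for $g=(g^{(0)},\dots,g^{(r)})\in H$, by
\begin{equation}\label{phi}
\sigma v_{i,a,s}:=v_{i,a,s+1},\qquad
\phi(g)v_{i,b,s}:=\sum_{a=1}^{n_i}\big(g^{(i)}_{a,b}\big)^{1/p^i}v_{i,a,s}.
\end{equation}
Since $x\mapsto x^{1/p^i}$ is an automorphism of $\kk$, the map $\phi:H\to G_n$ is a homomorphism of abstract groups. Its image commutes with $\sigma$, which has order $p^r$.

Formula (\ref{F}) defines an additive functor from $\kk\langle\sigma\rangle$-modules to vector spaces. We write $\bar v\in FM$ for the class of $v\in M^\sigma$. When $M$ is a $G_n$-module, $H$ acts on $FM$ through $\phi$, and $F$ takes $G_n$-homomorphisms to $H$-homomorphisms. For now $FM$ is only a representation of the abstract group $H$; we will see in Proposition~\ref{functor} that it is rational when $M$ is tilting.

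All of our calculations with $F$ rest on the following lemma.

\begin{lemma}\label{fixed}
Let $M=\bigoplus_{x\in\Omega}M_x$ be a $\kk\langle\sigma\rangle$-module, where $\Omega$ is a finite $\langle\sigma\rangle$-set and $\sigma M_x=M_{\sigma x}$. Then the projections $M\to M_x$ for the fixed points $x\in\Omega^\sigma$ induce an isomorphism
$$
FM\xrightarrow{\ \sim\ }\bigoplus_{x\in\Omega^\sigma}F(M_x).
$$
If $x\in\Omega^\sigma$ and $M_x$ is a line, then $F(M_x)=M_x$.
\end{lemma}

\begin{proof}
By additivity, the first assertion reduces to showing that $FM=0$ when $\Omega$ is a single orbit of size $q>1$. If $v\in M^\sigma$ has component $u$ in some $M_x$, then
$$
v=(1+\sigma+\cdots+\sigma^{q-1})u=(\sigma-1)^{q-1}u\in(\sigma-1)M,
$$
because $q$ is a power of $p$. The second assertion holds because an element of $p$-power order acts trivially on any line that it stabilizes.
\end{proof}

Put $E_i:=\ext{p^i}V_n$ for $0\leq i\leq r$.

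\begin{lemma}\label{digits}
There is an isomorphism of $H$-modules $FE_i\cong V_{n_i}$.
\end{lemma}

\begin{proof}
The module $E_i$ is a direct sum of lines indexed by the $p^i$-element subsets of the basis of $V_n$, and $\sigma$ permutes these lines as it does the subsets. A $\sigma$-stable subset is a union of cycles of $\sigma$. The cycles of length less than $p^i$ have total size $n_0+\cdots+n_{i-1}p^{i-1}<p^i$, so a stable subset of size $p^i$ must be a single cycle of length $p^i$. By Lemma~\ref{fixed}, $FE_i$ has basis $\bar w_1,\dots,\bar w_{n_i}$, where
$$
w_a:=v_{i,a,0}\wedge v_{i,a,1}\wedge\cdots\wedge v_{i,a,p^i-1}.
$$
When $\phi(g)w_b$ is expanded using (\ref{phi}), the only term proportional to $w_a$ comes from choosing the index $a$ in all $p^i$ factors. Its coefficient is $g^{(i)}_{a,b}$. By Lemma~\ref{fixed} again, $g\bar w_b=\sum_a g^{(i)}_{a,b}\bar w_a$.
\end{proof}

\begin{lemma}\label{generate}
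Every tilting $G_n$-module is a summand of a direct sum of tensor products of the modules $E_i$ and $E_i^*$ for $0\leq i\leq r$.
\end{lemma}

\begin{proof}
By (A), $T_n(\lambda)$ is a summand of $\det^{\lambda_n}\otimes\bigotimes_{k=1}^{n-1}(\ext{k}V_n)^{\otimes(\lambda_k-\lambda_{k+1})}$, where $\det=\ext{n}V_n$. So it suffices to show that $\ext{k}V_n$ is a summand of a tensor product of $E_i$'s for $0\leq k\leq n$. We use induction on $k$, starting with the empty product. For $k>0$, let $p^i$ be the largest power of $p$ dividing $k$, and note that $i\leq r$. Comultiplication followed by multiplication
$$
\ext{k}V_n\longrightarrow E_i\otimes\ext{k-p^i}V_n\longrightarrow\ext{k}V_n
$$
is the scalar $\binom{k}{p^i}$. Since $(1+x)^k=(1+x^{p^i})^{k/p^i}$ in $\kk[x]$, this scalar equals $k/p^i$, which is non-zero in $\kk$. So the first map is a split injection, and the induction hypothesis applies to $\ext{k-p^i}V_n$.
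\end{proof}

\begin{proposition}\label{functor}
The functor $F$ restricts to a symmetric monoidal functor $\Tilt{G_n}\to\Tilt{H}$.
\end{proposition}

\begin{proof}
Clearly $F\kk=\kk$. For $G_n$-modules $M$ and $N$, define
$$
\beta_{M,N}:FM\otimes FN\to F(M\otimes N),\qquad \bar u\otimes\bar v\mapsto\overline{u\otimes v}.
$$
This is well defined, since $\big((\sigma-1)u'\big)\otimes v=(\sigma-1)(u'\otimes v)$ for $u'\in M$ and $v\in N^\sigma$, and similarly with the factors exchanged. It is visibly natural, $H$-equivariant, and compatible with the associativity, unit and symmetry constraints.

Call a module \emph{monomial} if it is a direct sum of lines permuted by $\sigma$. Lemma~\ref{fixed} then identifies its image under $F$ with the sum of those lines that are $\sigma$-stable. If $M=\bigoplus_xL_x$ and $N=\bigoplus_yL'_y$ are monomial, then so is $M\otimes N=\bigoplus_{x,y}L_x\otimes L'_y$, and $L_x\otimes L'_y$ is stable exactly when both $L_x$ and $L'_y$ are. So $\beta_{M,N}$ is an isomorphism for monomial modules and hence, by naturality, for their summands. The modules $E_i$ and $E_i^*$ are monomial, so these summands include all tilting modules by Lemma~\ref{generate}.

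Thus $F$ is a symmetric monoidal functor from $\Tilt{G_n}$ to representations of the abstract group $H$. In particular it preserves duals, so $F(E_i^*)\cong V_{n_i}^*$ by Lemma~\ref{digits}. For tilting $M$, Lemma~\ref{generate} now shows that $FM$ is a summand of a direct sum of tensor products of the $V_{n_i}$ and $V_{n_i}^*$. It is therefore a rational $H$-module, and it is tilting by (A).
\end{proof}

\section{Fullness}

\begin{theorem}\label{full}
The functor $F:\Tilt{G_n}\to\Tilt{H}$ is full.
\end{theorem}

\begin{proof}
Surjectivity of $\Hom_{G_n}(M,N)\to\Hom_H(FM,FN)$ passes to direct sums and summands in each variable. So by Lemma~\ref{generate} we may take $M$ and $N$ to be tensor products of the $E_i$ and $E_i^*$. A symmetric monoidal functor is compatible with reordering tensor factors, and with the adjunction isomorphisms
\begin{align*}
\Hom(M'\otimes E^*,N)&\cong\Hom(M',N\otimes E),\\
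\Hom(M,N'\otimes E^*)&\cong\Hom(M\otimes E,N').
\end{align*}
Using these to remove the duals, we may assume that $M=E_0^{\otimes c_0}\otimes\cdots\otimes E_r^{\otimes c_r}$ and $N=E_0^{\otimes d_0}\otimes\cdots\otimes E_r^{\otimes d_r}$. By Lemma~\ref{digits} and (\ref{homs}),
$$
\Hom_H(FM,FN)\cong\bigotimes_{i=0}^r\Hom_{G_{n_i}}\big(V_{n_i}^{\otimes c_i},V_{n_i}^{\otimes d_i}\big).
$$
If $c_i\neq d_i$ for some $i$, then the $i$th factor vanishes: for $n_i>0$ consider the action of scalar matrices, and for $n_i=0$ one of the two modules is zero. Otherwise $M=N$, and by (B) the right hand side is spanned by the permutations of tensor factors coming from $S_{d_0}\times\cdots\times S_{d_r}$. As $F$ is symmetric monoidal, each of these is the image of the same permutation of the tensor factors of $M$.
\end{proof}

\section{Identification of labelings}

It remains to compute $FT_n(\lambda)$. From now on, a weight written as a subscript denotes the corresponding weight space.

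\begin{lemma}\label{weights}
For $M\in\Tilt{G_n}$ and any weight $\ul\nu$ of $H$, we have $(FM)_{\ul\nu}\cong F(M_{\jmath(\ul\nu)})$.
\end{lemma}

\begin{proof}
The permutation $\sigma$ permutes the weight spaces of $M$, and the weights that it fixes are exactly the $\jmath(\ul\nu)$. So $FM=\bigoplus_{\ul\nu}F(M_{\jmath(\ul\nu)})$ by Lemma~\ref{fixed}. If $t\in H$ is diagonal with entries $t_{i,a}$, then $\phi(t)$ is diagonal, and it acts on $M_{\jmath(\ul\nu)}$ by the scalar
$$
\prod_{i,a,s}\big(t_{i,a}^{1/p^i}\big)^{\nu^{(i)}_a}=\prod_{i,a}t_{i,a}^{\nu^{(i)}_a}.
$$
This is the value of the character $\ul\nu$ at $t$.
\end{proof}

Let $\|\cdot\|$ be the Euclidean norm. For $\alpha,\gamma\in X_m^+$ with $\alpha\unlhd\gamma$ and $\alpha\neq\gamma$, we have
\begin{equation}\label{norm}
\|\gamma\|^2-\|\alpha\|^2=\|\gamma-\alpha\|^2+2(\gamma-\alpha,\alpha)>0,
\end{equation}
since $\gamma-\alpha$ is a sum of positive roots and $\alpha$ is dominant.

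\begin{theorem}\label{labels}
We have $FT_n(\imath(\ul\lambda))\cong T_H(\ul\lambda)$ for all $\ul\lambda\in X_H^+$, and $FT_n(\lambda)=0$ for all $\lambda\in X_n^+\setminus\imath(X_H^+)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{full}, $\End_H(FT_n(\lambda))$ is a quotient of the local algebra $\End_{G_n}(T_n(\lambda))$. So $FT_n(\lambda)$ is always either zero or indecomposable.

Let $M:=T_n(\imath(\ul\lambda))$. The weight $\jmath(\ul\lambda)$ is conjugate under the Weyl group to the highest weight of $M$, so $M_{\jmath(\ul\lambda)}$ is a line. By Lemmas~\ref{fixed} and~\ref{weights}, $\ul\lambda$ is a weight of $FM$. Hence $FM\cong T_H(\ul\mu)$ for some $\ul\mu\in X_H^+$ with $\lambda^{(i)}\unlhd\mu^{(i)}$ for all $i$. By Lemma~\ref{weights} again, $\jmath(\ul\mu)$ is a weight of $M$, and therefore so is its conjugate $\imath(\ul\mu)$. Thus $\imath(\ul\mu)\unlhd\imath(\ul\lambda)$, and (\ref{norm}) gives
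$$
\sum_{i=0}^rp^i\|\mu^{(i)}\|^2=\|\imath(\ul\mu)\|^2\leq\|\imath(\ul\lambda)\|^2=\sum_{i=0}^rp^i\|\lambda^{(i)}\|^2.
$$
But (\ref{norm}) also gives $\|\lambda^{(i)}\|\leq\|\mu^{(i)}\|$ for each $i$, with equality only if $\lambda^{(i)}=\mu^{(i)}$. So $\ul\mu=\ul\lambda$, proving the first assertion.

Now take any $\lambda\in X_n^+$ with $FT_n(\lambda)\neq0$. Then $FT_n(\lambda)\cong T_H(\ul\mu)\cong FT_n(\imath(\ul\mu))$ for some $\ul\mu\in X_H^+$. By fullness, this isomorphism and its inverse lift to morphisms $f:T_n(\lambda)\to T_n(\imath(\ul\mu))$ and $g:T_n(\imath(\ul\mu))\to T_n(\lambda)$. Since $F(g\circ f)$ is the identity of a non-zero module, $g\circ f$ is not nilpotent, so it is invertible. Hence $T_n(\lambda)$ is a summand of $T_n(\imath(\ul\mu))$, which forces $\lambda=\imath(\ul\mu)$.
\end{proof}

The first assertion of Theorem~\ref{labels} shows that $F$ is dense and that $\imath$ is injective. With Proposition~\ref{functor} and Theorem~\ref{full}, this proves the Reduction Theorem.

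\begin{proof}[Proof of the Main Theorem]
Lemmas~\ref{descent} and~\ref{product} give symmetric monoidal equivalences
$$
\TILT{G_{n_0}}\boxtimes\cdots\boxtimes\TILT{G_{n_r}}\xrightarrow{\ \sim\ }\TILT{H}\xleftarrow{\ \overline F\ }\TILT{G_n}.
$$
Let $\Xi_n$ be the first of these followed by a quasi-inverse of $\overline F$. By (\ref{outer}) and Theorem~\ref{labels},
$$
\Xi_n\big(T_{n_0}(\lambda^{(0)})\boxtimes\cdots\boxtimes T_{n_r}(\lambda^{(r)})\big)\cong T_n(\imath(\ul\lambda))
$$
for every $\ul\lambda\in X_H^+$. By (C), the objects $T_{n_0}(\lambda^{(0)})\boxtimes\cdots\boxtimes T_{n_r}(\lambda^{(r)})$ with $\ul\lambda\in X_{n_0,p}^+\times\cdots\times X_{n_r,p}^+$ are a full set of pairwise non-isomorphic irreducible objects of the Deligne product. So the same is true of their images $T_n(\lambda)$, $\lambda\in X_{n,p}^+$, in $\TILT{G_n}$.
\end{proof}

\end{document}
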